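\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Clop}{Clop}

\title{First-order theories of \v Cech--Stone remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The remainder $\HH^*$ of the half-line is a non-metrizable continuum, many of whose properties depend on the axioms of set theory. We show that the first-order theory of the $C^*$-algebra $C(\HH^*)$ does not. It is decidable, and it has a prime model: the algebra of continuous functions on the universal solenoid. This answers a question of Farah. In contrast, for $n\geq 2$ the theory of $C((\RR^n)^*)$ encodes second-order arithmetic, and it can be changed by forcing. One step evaluates formulas on finite covers, as in Malicki's logic of co-valuations.
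\end{abstract}

\maketitle

\section{Introduction}

The \v Cech--Stone remainder $X^*=\beta X\setminus X$ is a very large space built from a small one. Even for the half-line $\HH=[0,\infty)$, basic questions about it, such as the existence of non-trivial autohomeomorphisms, are independent of ZFC (see \cite{FGVV}). The first-order theory of the $C^*$-algebra $C(X^*)$ is a more modest invariant, and one may hope to describe it explicitly. Two lines of research bear on this.

The first works with lattices of closed sets. Bankston \cite{Ba} showed that compacta with elementarily equivalent lattice bases have homeomorphic ultracopowers, which amounts to elementary equivalence of their algebras of continuous functions (see \cite{EaGoVi}). Dow and Hart \cite{DoHa} used lattice bases to prove that every continuum of weight at most $\aleph_1$ is a continuous image of $\HH^*$.

The second applies continuous logic directly to $C(X^*)$. Farah and Shelah \cite{FaSh} proved that $C(\HH^*)$ is countably saturated. Under the Continuum Hypothesis, it is therefore the unique saturated model of its theory of density $\aleph_1$. Farah and Vignati \cite{FaVi} showed that $C((\RR^n)^*)$ is countably saturated only for $n=1$.

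These results do not say what the theories are. By the L\"owenheim--Skolem theorem, there is a metrizable compactum $Y$ with $C(Y)\equiv C(\HH^*)$, but the theorem gives no description of $Y$. Farah \cite[Section 4]{Fa} raises the question whether there is a canonical such $Y$, and points out that it is not even clear whether ZFC decides the theory of $C(\HH^*)$. The equivalent space recorded there is a subcontinuum of $\HH^*$, so it is not metrizable.

We settle both points. Part of the argument parallels an idea of Malicki \cite{Ma}. In his logic of co-valuations, variables are interpreted by finite covers taken from a family of admissible ones. A countable family of covers that contains witnesses for all existential statements determines a second-countable compact model, and sufficiently canonical families determine atomic models. His logic depends on the choice of admissible covers, so we cannot quote his theorems for $C(X)$. Instead, we approximate every continuous formula by a statement about finite chain covers (Proposition \ref{pr:Translation}). For $\HH^*$, the witnesses can always be found among the \emph{periodic} covers of the half-line. The space determined by these covers is the universal solenoid $\Sigma$, i.e., the Pontryagin dual of the discrete group $\QQ$.

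It follows that the natural map $\HH^*\to\Sigma$ induces an elementary embedding of $C(\Sigma)$ into $C(\HH^*)$ (Theorem \ref{th:Elementary}). The solenoid is canonical in the strongest model-theoretic sense: $C(\Sigma)$ is the prime model of this theory (Theorem \ref{th:Prime}). The theory is computed by an algorithm, provably in ZFC (Theorem \ref{th:Decidable}). Under the Continuum Hypothesis, $\HH^*$ is homeomorphic to an ultracopower of $\Sigma$ (Corollary \ref{co:CH}).

In higher dimensions both answers are reversed. If a locally connected space $X$ contains a closed copy of the half-plane, then true second-order arithmetic can be read off the theory of $C(X^*)$ (Theorem \ref{th:Arithmetic}). Thus, the theory of $C((\RR^n)^*)$ is decided by ZFC if and only if $n=1$. For $n\geq 2$, it changes when a Cohen real is added to $L$, and none of its separable models has an arithmetical presentation (Corollaries \ref{co:Forcing} and \ref{co:NoModel}).

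Several tools come from earlier work. Finding periodic witnesses with Ramsey's theorem is B\"uchi's idea \cite{Bu}, which we use in the form of Shelah's composition method \cite{Sh}. Decidability rests on Rabin's theorem \cite{Ra}. Infinite families of disjoint rays also underlie the failures of saturation in \cite{FaSh,FaVi}. Interpretations of arithmetic by closed subsets of the plane go back to Grzegorczyk \cite{Gr} and Henson et al.\ \cite{Heatal}. Those concern the full lattice of closed sets, whose theory is not determined by that of the algebra of continuous functions, so a different coding is needed here.

Section 2 fixes notation, and Section 3 relates formulas to covers. In Section 4, we compute the theory of $C(\HH^*)$, and in Section 5 we identify its prime model. Section 6 deals with higher dimensions.

\section{Remainders and bases}

A \emph{compactum} is a non-empty compact Hausdorff space. The letter $X$ always denotes a locally compact, non-compact, second-countable Hausdorff space. A subset of $X$ is \emph{bounded} if its closure is compact. A family of sets is \emph{discrete} if it is locally finite and its members have pairwise disjoint closures. For a closed $A\subseteq X$, we put $A^*=\mathrm{cl}_{\beta X}(A)\setminus X$. Then
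\[(A\cup B)^*=A^*\cup B^*,\qquad (A\cap B)^*=A^*\cap B^*,\]
and $A^*\subseteq B^*$ iff $A\setminus B$ is bounded. We identify bounded continuous functions on $X$ with their extensions to $\beta X$. The remainder $X^*$ is an $F$-space, i.e., its disjoint cozero sets have disjoint closures \cite[14.27]{GiJe}.

A \emph{base} of a compactum $Z$ is a family $\cL$ of closed sets, closed under finite unions and intersections, such that for every closed $F$ and open $U\supseteq F$ there is $L\in\cL$ with $F\subseteq L\subseteq U$. We regard $\cL$ as a first-order structure in the signature $\{\subseteq\}$. Unions and intersections are definable in it. The algebra of clopen subsets of $Z$ is denoted by $\Clop(Z)$.

\section{Formulas and covers}

\subsection{Formulas}
We use continuous logic for unital $C^*$-algebras \cite{BBHU,Fetal}, with a syntax adapted to the commutative case. A variable ranges over $C(Z,K)$, where $K$ is a closed interval with rational endpoints. \emph{Atomic formulas} have the form
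\[\max_{z\in Z}G(x_1(z),\dots,x_k(z)),\]
where $G$ is a real continuous function. Other formulas are obtained by applying continuous connectives and the quantifiers $\sup$, $\inf$.

This gives the usual notions of theory, type, and elementary embedding. Indeed, our formulas are definable predicates, by the continuous functional calculus. Conversely, the unit ball of $C(Z)$ consists of the functions $r\circ(x_1,x_2)$, where $r$ retracts the square $[-1,1]^2$ onto the unit disc.

A formula is \emph{restricted} if the functions $G$ and the connectives occurring in it are built from rational polynomials using $\max$ and $\min$. Restricted formulas and the usual ones approximate each other effectively. The theory of $C(Z)$ is \emph{decidable} if there is an algorithm that, given a restricted sentence $\phi$ and a rational $\epsilon>0$, returns a rational number within $\epsilon$ of $\phi^{C(Z)}$.

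\subsection{Chain covers}
In this subsection we rescale all variables to take values in $[0,1]$. Let $\cL$ be a base of $Z$, and let $m\geq 2$. An \emph{$m$-chain} is a cover $F=(F_0,\dots,F_m)$ of $Z$ by possibly empty members of $\cL$ such that $F_i\cap F_j=\emptyset$ whenever $|i-j|>1$. A function $f\in C(Z,[0,1])$ \emph{follows} $F$ if $|f-i/m|\leq 1/m$ on $F_i$, for every $i$.

\begin{lemma}\label{le:Follow}
Every $f\in C(Z,[0,1])$ follows some $m$-chain, and every $m$-chain is followed by some $f$.
\end{lemma}

\begin{proof}
Given $f$, choose $F_i\in\cL$ with
\[\{z:|mf(z)-i|\leq 1/2\}\subseteq F_i\subseteq\{z:|mf(z)-i|<1\}.\]
Given $F$, choose $g_i\in C(Z,[0,1])$, for $0<i<m$, equal to $0$ on $\bigcup_{j<i}F_j$ and to $1$ on $\bigcup_{j>i}F_j$. Then $\frac1m\sum_i g_i$ follows $F$.
\end{proof}

For a formula $\phi(x_1,\dots,x_k)$, we define a function $\phi_m$ of $k$-tuples of $m$-chains. If $\phi$ is the atomic formula given by $G$, then
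\[\phi_m(F^1,\dots,F^k)=\max\{G(i_1/m,\dots,i_k/m):F^1_{i_1}\cap\dots\cap F^k_{i_k}\neq\emptyset\}.\]
Connectives are left unchanged, while $\sup$ and $\inf$ are taken over $m$-chains in $\cL$.

\begin{proposition}\label{pr:Translation}
For every formula $\phi(\bar x)$, there are $\delta_m\to 0$ such that
\[|\phi^{C(Z)}(\bar f)-\phi_m(\bar F)|\leq\delta_m\]
whenever $\bar f$ follows, coordinatewise, a tuple $\bar F$ of $m$-chains. The function $\phi_m$ takes values in a finite set and, for every $r$ in this set, the condition $\phi_m(\bar F)=r$ is expressed by a first-order formula in $\cL$. The numbers $\delta_m$, the finite set, and these formulas do not depend on $Z$ or $\cL$. For restricted $\phi$, they can be computed from $\phi$ and $m$.
\end{proposition}

\begin{proof}
We use induction on $\phi$. The sets $F^1_{i_1}\cap\dots\cap F^k_{i_k}$ cover $Z$, and on each of them $\bar f$ is within $1/m$ of $(i_1/m,\dots,i_k/m)$ in every coordinate. So, for an atomic formula, $\delta_m$ is given by the modulus of continuity of $G$. For connectives, use their uniform continuity on bounded sets. By Lemma \ref{le:Follow}, applying a quantifier does not increase the error.

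Being an $m$-chain, and non-emptiness of an intersection, are first-order conditions. The supremum of a finitely-valued function equals $r$ iff some $m$-chain gives the value $r$ and none gives a larger one; similarly for the infimum. This proves the second assertion. For restricted formulas, all values are rational, and Lipschitz constants can be computed.
\end{proof}

\begin{corollary}\label{co:Transfer}
Let $\cL$, $\cL'$ be bases of compacta $Z$, $Z'$.
\begin{enumerate}
\item If the theory of $\cL$ is decidable, then so is the theory of $C(Z)$.
\item Suppose that $e:\cL'\to\cL$ is an elementary embedding, and $q:Z\to Z'$ is a continuous map with $q[e(F)]\subseteq F$ for all $F\in\cL'$. Then $f\mapsto f\circ q$ is an elementary embedding of $C(Z')$ into $C(Z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Point (1) is immediate. For (2), let $\bar f$ follow a tuple $\bar F$ of $m$-chains in $\cL'$. Then $\bar f\circ q$ follows $e(\bar F)$, and $\phi_m(\bar F)=\phi_m(e(\bar F))$. Hence, $\phi(\bar f)$ and $\phi(\bar f\circ q)$ differ by at most $2\delta_m$, for every $m$.
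\end{proof}

\subsection{Margins}
In the opposite direction, a statement about closed sets can be expressed by a formula only up to a margin of error. Let $P$, $Q$ be properties of a tuple of functions on a compactum. We write $P\lhd Q$ if there is a $[0,1]$-valued formula $\phi$, called a \emph{witness}, such that, over every compactum,
\[P\ \Rightarrow\ \phi=0,\qquad \phi<1\ \Rightarrow\ Q.\]
This relation is preserved when $P$ is strengthened or $Q$ is weakened.

\begin{lemma}\label{le:Margins}
\begin{enumerate}
\item Let $S$, $S'$ be subsets of the product of the ranges of the variables $\bar x$ such that the closure of $S$ lies in the interior of $S'$. Then
\[(\bar x[Z]\cap S\neq\emptyset)\ \lhd\ (\bar x[Z]\cap S'\neq\emptyset).\]
If $S$, $S'$ are boxes with rational corners, the witness can be taken restricted.
\item If $P\lhd Q$, then $\neg Q\lhd\neg P$, $\exists x P\lhd\exists x Q$, and $\forall x P\lhd\forall x Q$.
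\item If $P\lhd Q$ and $P'\lhd Q'$, then $P\wedge P'\lhd Q\wedge Q'$ and $P\vee P'\lhd Q\vee Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $1-\max_zG(\bar x(z))$, where $0\leq G\leq1$, $G=1$ on $S$, and $G=0$ off $S'$. The remaining witnesses are $1-\phi$, $\inf_x\phi$, $\sup_x\phi$, $\max(\phi,\phi')$, and $\min(\phi,\phi')$.
\end{proof}

\section{The half-line}

\subsection{Periodic covers}
Let $\cA$ be the family of all $A\subseteq\HH$ such that every $A\cap[0,n]$ is a finite union of closed, possibly degenerate, intervals with rational endpoints. Put $\cL=\{A^*:A\in\cA\}$. This is a base of $\HH^*$. Indeed, given a closed $F$ and an open $U\supseteq F$, take $g\in C(\be\HH,[0,1])$ equal to $0$ on $F$ and to $1$ on $\HH^*\setminus U$. Any $A\in\cA$ lying between $\{t\in\HH:g(t)\leq1/3\}$ and $\{t\in\HH:g(t)<2/3\}$ satisfies $F\subseteq A^*\subseteq U$.

We call $A\in\cA$ \emph{periodic} if it is the trace on $\HH$ of a subset of $\RR$ that is invariant under translation by a positive integer.

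\begin{lemma}\label{le:Periodic}
Let $\bar A$ be a finite tuple of periodic sets, let $B\in\cA$, and let $k\in\NN$. There is a periodic $B'$ such that $(\cL,\bar A^*,B^*)$ and $(\cL,\bar A^*,B'^*)$ satisfy the same sentences of quantifier rank at most $k$.
\end{lemma}

\begin{proof}
Let $p$ be a common period of $\bar A$. For multiples $a<b$ of $p$, the \emph{block} $M_B[a,b]$ is the family of all members of $\cA$ contained in $[a,b]$, ordered by inclusion, with the constants
\[\{a\},\quad\{b\},\quad\bar A\cap[a,b],\quad B\cap[a,b].\]
There are finitely many theories of quantifier rank $k$ in this signature. By Ramsey's theorem, there are multiples $h_0<h_1<\dots$ of $p$ such that all the blocks $M_B[h_i,h_{i+1}]$ have the same one. In particular, $h_0\in B$ iff $h_1\in B$. So there is a set $B'\in\cA$ of period $d=h_1-h_0$ that agrees with $B$ on $[h_0,h_1]$.

Put $h'_i=h_0+id$. As $p$ divides $d$, the block $M_{B'}[h'_i,h'_{i+1}]$ is a translate of $M_B[h_0,h_1]$. Hence, for every $i$, we can fix a winning strategy of the second player in the Ehrenfeucht--Fra\"iss\'e game of length $k$ on $M_B[h_i,h_{i+1}]$ and $M_{B'}[h'_i,h'_{i+1}]$.

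We combine these strategies. Suppose that the first player chooses $C^*$ in $(\cL,\bar A^*,B^*)$, where $C\in\cA$; moves on the other side are treated symmetrically. Let $C'_i\subseteq[h'_i,h'_{i+1}]$ be the answer of the $i$-th strategy to $C\cap[h_i,h_{i+1}]$. Since the endpoints are named by constants,
\[h'_{i+1}\in C'_i\iff h_{i+1}\in C\iff h'_{i+1}\in C'_{i+1}.\]
Thus, $C'=\bigcup_iC'_i$ belongs to $\cA$, and its trace on $[h'_i,h'_{i+1}]$ is exactly $C'_i$. The second player answers with $C'^*$.

An inclusion $C^*\subseteq D^*$ holds iff the inclusion between the traces of $C$ and $D$ holds in all but finitely many blocks. Every block strategy preserves inclusions among the chosen sets and the constants, so the combined strategy wins.
\end{proof}

The \emph{universal solenoid} $\Sigma$ is the inverse limit of the circles $\RR/n\ZZ$, where the positive integers $n$ are ordered by divisibility. Let $\pi_n:\Sigma\to\RR/n\ZZ$ be the projections, and let $\iota:\RR\to\Sigma$ be the natural homomorphism, whose image is dense. The map $\iota|_\HH$ extends to $\beta\HH$. We denote the restriction of this extension to $\HH^*$ by $q$.

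\begin{theorem}\label{th:Elementary}
The map $f\mapsto f\circ q$ is an elementary embedding of $C(\Sigma)$ into $C(\HH^*)$.
\end{theorem}

\begin{proof}
Let $\cP$ consist of all the sets $\pi_n^{-1}[F]$, where $F\subseteq\RR/n\ZZ$ is a finite union of closed, possibly degenerate, arcs with rational endpoints. Disjoint closed subsets of $\Sigma$ have disjoint images under some $\pi_n$, so $\cP$ is a base of $\Sigma$.

The map $F\mapsto\HH\cap\iota^{-1}[F]$ is an order-isomorphism from $\cP$ onto the family of periodic sets. The difference of two periodic sets is bounded only if it is empty. Therefore
\[e(F)=(\HH\cap\iota^{-1}[F])^*\]
defines an embedding of $\cP$ into $\cL$. By Lemma \ref{le:Periodic} and the Tarski--Vaught test, it is elementary. As $F$ is closed, $q[e(F)]\subseteq F$, and we can apply Corollary \ref{co:Transfer}(2).
\end{proof}

\begin{corollary}\label{co:CH}
Assume the Continuum Hypothesis. Then $\HH^*$ is homeomorphic to the ultracopower of $\Sigma$ along any non-principal ultrafilter on $\NN$. Moreover, for every autohomeomorphism $h$ of $\Sigma$, there is an autohomeomorphism $\tilde h$ of $\HH^*$ with $q\circ\tilde h=h\circ q$.
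\end{corollary}

\begin{proof}
The algebra $C(\HH^*)$ is countably saturated by \cite[Theorem 2.5]{FaSh}, and so is the ultrapower of $C(\Sigma)$. Both have density $\aleph_1$, and they are elementarily equivalent, so they are isomorphic. Also, every automorphism of a separable elementary submodel of a saturated model of density $\aleph_1$ extends to the whole model.
\end{proof}

\begin{remark}
The lifting of the inversion of $\Sigma$ should be compared with Brian's theorem \cite{Br} that, under the Continuum Hypothesis, the shift on $\NN^*$ is conjugate to its inverse. From that theorem, Brian, Dow, and Hart obtained an order-reversing autohomeomorphism of $\HH^*$.
\end{remark}

\subsection{Decidability}
Rabin \cite{Ra} proved that the monadic second-order theory of countable linear orders is decidable. In particular, so is that of $(\QQ\cap\HH,<)$, which is characterized among countable orders by a first-order sentence.

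\begin{theorem}\label{th:Decidable}
The theories of $C(\HH^*)$ and $C(\RR^*)$ are decidable, by algorithms whose correctness is provable in ZFC. Consequently, for every restricted sentence and every rational $\epsilon>0$, ZFC determines the value of the sentence in these algebras up to $\epsilon$.
\end{theorem}

\begin{proof}
We interpret $\cL$ in the monadic theory of $(\QQ\cap\HH,<)$. Finiteness is definable there: a set is finite iff each of its non-empty subsets has a least and a greatest element. A set $S\subseteq\QQ\cap\HH$ has the form $A\cap\QQ$, for some $A\in\cA$, iff there is an unbounded set $E\ni 0$ of rationals such that
\begin{enumerate}
\item all bounded subsets of $E$ are finite,
\item for any consecutive $a<b$ in $E$, either $S$ misses $(a,b)$, or $S$ contains all rationals in $[a,b]$.
\end{enumerate}
Furthermore, $A\cap\QQ$ is dense in $A$, so $A^*\subseteq B^*$ iff $(A\setminus B)\cap\QQ$ is bounded. Thus, the theory of $\cL$ is decidable. The space $\RR^*$ is the sum of two copies of $\HH^*$, and its base $\cL\times\cL$ is interpretable in $\cL$. Now apply Corollary \ref{co:Transfer}(1).

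The whole argument, including Rabin's theorem, takes place in ZFC, and ZFC verifies every terminating computation. This gives the last assertion.
\end{proof}

\section{The prime model}

We recall some facts from \cite[Sections 8 and 12]{BBHU}. For a complete theory, closed balls of the usual metric on types are closed in the logic topology. A type is \emph{principal} iff every closed ball of positive radius around it has non-empty interior in the logic topology. A model is \emph{atomic} if it realizes only principal types. A separable atomic model is unique up to isomorphism, and it is \emph{prime}, i.e., it embeds elementarily into every model of the theory.

Let $\TT=\RR/\ZZ$, with its usual metric. Unitaries form a definable set, so we may use variables ranging over $C(Z,\TT)$. Lemma \ref{le:Margins} applies to them as well. We put $u=\pi_1\in C(\Sigma,\TT)$.

\begin{lemma}\label{le:Induced}
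Let $v$ be a homeomorphism of $\RR$ such that $v(t+p)=v(t)+k$ for all $t$, where $p>0$ and $k\neq0$ are integers. There is an autohomeomorphism $h$ of $\Sigma$ with $h\circ\iota=\iota\circ v$.
\end{lemma}

\begin{proof}
The map $v$ induces compatible homeomorphisms $\RR/np\ZZ\to\RR/nk\ZZ$, for $n\geq1$. The multiples of $p$, and those of $|k|$, are cofinal under divisibility.
\end{proof}

Let $J_0,J_1\subseteq J$ be closed arcs in $\TT$, and let $w\in C(Z,\TT)$. A \emph{fold} of $w$ over $(J,J_0,J_1)$ is a relatively clopen subset of $w^{-1}[J]$ that meets $w^{-1}[J_0]$ and misses $w^{-1}[J_1]$. The function $u$ has no folds, because every point of $u^{-1}[J]$ lies on an arc that $u$ maps onto $J$.

\begin{lemma}\label{le:Folds}
Suppose that $J_0$, $J_1$ are non-degenerate and lie in the interior of $J$. There is a $[0,1]$-valued formula $\chi$ such that $\chi(u)=0$, and $\chi(w)<1$ implies that $w$ has no fold over $(J,J_0,J_1)$.
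\end{lemma}

\begin{proof}
Choose a closed arc $J'$ in the interior of $J$ that contains $J_0\cup J_1$ in its interior, and a closed arc $J_1'$ in the interior of $J_1$. If $w$ has a fold over $(J,J_0,J_1)$, then there is $g\in C(Z,[0,1])$ such that the range of $(w,g)$
\[\text{misses }J\times(0,1),\quad\text{meets }J_0\times\{1\},\quad\text{misses }J_1\times(0,1].\]
By Lemma \ref{le:Margins}, the existence of such $g$ is in the relation $\lhd$ to the existence of $g$ for which this range
\[\text{misses }J'\times\{\tfrac12\},\quad\text{meets }J'\times(\tfrac12,1],\quad\text{misses }J'_1\times[\tfrac12,1].\]
In the latter case, $\{z\in w^{-1}[J']:g(z)>1/2\}$ is a fold over $(J',J',J_1')$. So, for a witness $\phi$, we have $\phi(u)=1$, and $\chi=1-\phi$ is as required.
\end{proof}

\begin{proposition}\label{pr:Orbit}
For every $\eta>0$, there is a $[0,1]$-valued formula $\chi$ such that $\chi(u)=0$, and every $w\in C(\Sigma,\TT)$ with $\chi(w)<1$ is within $\eta$ of $u\circ h$, for some autohomeomorphism $h$ of $\Sigma$.
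\end{proposition}

\begin{proof}
Let $\delta=1/N$, where $N\geq7$ and $5\delta<\eta$. Let $\chi$ be the maximum of the formulas given by Lemma \ref{le:Folds} for all triples of arcs with endpoints in $\delta\ZZ/\ZZ$ that satisfy its assumptions.

Suppose that $\chi(w)<1$. After moving $w$ by less than $\delta$, we can assume that it factors through some $\pi_p$, and still $\chi(w)<1$. Then $w\circ\iota$ lifts to a continuous $\omega:\RR\to\RR$ such that $\omega(t+p)=\omega(t)+k$, for an integer $k$.

We claim that $\omega$ has no \emph{peak}, i.e., there are no $s<t<s'$ with
\[\omega(s),\omega(s')\leq\omega(t)-3\delta.\]
Otherwise, we can assume that $\omega(t)$ is the maximum of $\omega$ on $[s,s']$. Let $i\delta\leq\omega(t)<(i+1)\delta$, and consider, modulo $1$, the arcs
\begin{gather*}
J=[(i-1)\delta,(i+4)\delta],\\
J_0=[i\delta,(i+1)\delta],\qquad J_1=[(i+2)\delta,(i+3)\delta].
\end{gather*}
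The compact set $C=\{r\in[s,s']:\omega(r)\geq(i-1)\delta\}$ contains neither $s$ nor $s'$, and $J$ has length less than $1$. So $C$ is relatively open in $(w\circ\iota)^{-1}[J]$. Its image in $\RR/p\ZZ$ is then relatively clopen in the preimage of $J$. Pulling this image back by $\pi_p$, we get a fold of $w$ over $(J,J_0,J_1)$, a contradiction. By symmetry, $-\omega$ has no peak either.

Suppose that $k=0$. As $\omega$ is periodic and has no peak, its oscillation is less than $3\delta$. Define $J$, $J_0$, $J_1$ as above, using the maximum of $\omega$. Since $6\delta<1$, the range of $w$ misses $J_1$. So $w^{-1}[J]$ itself is a fold, which is again impossible.

Thus, $k\neq0$. We assume that $k>0$; otherwise, argue with $-\omega$ and change the sign of the function $v$ found below. Then $\omega(s)\to-\infty$ as $s\to-\infty$, so the absence of peaks gives $\omega(t')>\omega(t)-3\delta$ for all $t<t'$. Hence, the continuous non-decreasing function $\omega_1(t)=\max_{r\leq t}\omega(r)$ is within $3\delta$ of $\omega$. For sufficiently small $\lambda>0$, the function
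\[v(t)=(1-\lambda)\omega_1(t)+\lambda kt/p\]
is within $4\delta$ of $\omega$. It is a homeomorphism of $\RR$ with $v(t+p)=v(t)+k$. For $h$ given by Lemma \ref{le:Induced}, the function $u\circ h$ is within $4\delta$ of $w$ on $\iota[\RR]$, and so on $\Sigma$.
\end{proof}

\begin{theorem}\label{th:Prime}
The algebra $C(\Sigma)$ is atomic. Hence, it is the prime model of the theory of $C(\HH^*)$.
\end{theorem}

\begin{proof}
Fix a finite tuple $\bar f$ in $C(\Sigma)$, and $\epsilon>0$. The tuple $\bar f$ is within $\epsilon$ of a tuple that factors through some $\pi_n$. By Lemma \ref{le:Induced} applied to $v(t)=t/n$, the function $\pi_n/n:\Sigma\to\TT$ has the form $u\circ h_0$, for an autohomeomorphism $h_0$. So $\bar f$ is within $\epsilon$ of $\bar g\circ u\circ h_0$, for a tuple $\bar g$ of continuous functions on $\TT$.

Choose $\eta>0$ such that $\bar g$ varies by less than $\epsilon$ on arcs of length $\eta$. Let $\chi$ be given by Proposition \ref{pr:Orbit}, and put
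\[\psi(\bar y)=\inf_w\max\bigl(\chi(w),\ \|\bar y-\bar g\circ w\|/\epsilon-1\bigr).\]
Then $\psi(\bar f)=0$. If $\bar y$ is a tuple in $C(\Sigma)$ with $\psi(\bar y)<1$, then $\bar y$ is within $3\epsilon$ of some $\bar g\circ u\circ h$. It is therefore within $4\epsilon$ of $\bar f\circ h_0^{-1}\circ h$, which has the same type as $\bar f$.

Types realized in $C(\Sigma)$ are dense in the logic topology. It follows that the non-empty open set of types defined by $\psi<1$ lies in the closed ball of radius $4\epsilon$ around the type of $\bar f$. Thus, this type is principal. The last assertion follows from Theorem \ref{th:Elementary}.
\end{proof}

\begin{remark}
In particular, every compactum $Y$ with $C(Y)\equiv C(\HH^*)$ maps continuously onto $\Sigma$.
\end{remark}

\section{Second-order arithmetic}

In this section, all variables take values in $[-6,6]$. A list of inequalities in angle brackets, such as $\langle f\geq3,\ g\leq-1\rangle$, asserts that they hold simultaneously at some point of $Z$. By Lemma \ref{le:Margins}(1), such an assertion is in the relation $\lhd$ to any assertion obtained by strictly relaxing all its inequalities. All the witnesses used below are restricted.

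\subsection{Frames}
Let $f,f',c\in C(Z,[-6,6])$, and put
\[A_t=\{z:f(z)\geq t\},\qquad A'_t=\{z:f'(z)\geq t\}.\]
We call $(f,f',c)$ a \emph{frame} if the following conditions hold, together with the analogs of (F1) and (F2) for $f'$:
\begin{enumerate}
\item[(F1)] every clopen subset of $A_2$ has the same trace on $A_3$ as some clopen subset of $A_1$,
\item[(F2)] every clopen subset of $A_2$ that meets $A_3$ also meets $A_5$,
\item[(F3)] for $C\in\Clop(A_2)$ and $C'\in\Clop(A_2')$, if $\min(f,f',c)\geq3$ somewhere on $C\cap C'$, then $\min(f,f',c)\geq4$ somewhere on $C\cap C'$.
\end{enumerate}
Let $I$ be the set of atoms of the Boolean algebra
\[\cB=\{C\cap A_3:C\in\Clop(A_2)\},\]
and define $\cB'$, $I'$ in the same way from $f'$. The \emph{graph} of the frame is the bipartite graph with sides $I$, $I'$, in which $a\in I$ and $a'\in I'$ are adjacent iff $c\geq3$ somewhere on $a\cap a'$.

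We call $(f,f',c)$ \emph{exact} if
\begin{enumerate}
\item[(E1)] for $0<s<t\leq6$, the restriction maps $\Clop(A_s)\to\Clop(A_t)$ and $\Clop(A'_s)\to\Clop(A'_t)$ are bijections,
\item[(E2)] for $0<s\leq6$, $C\in\Clop(A_s)$, and $C'\in\Clop(A'_s)$, if $c\geq s$ somewhere on $C\cap C'$, then $f=f'=c=6$ somewhere on $C\cap C'$.
\end{enumerate}

For $0<t<3$, we say that $g$ is a \emph{$t$-name}, and write $N_t(g)$, if $|g|>4-t$ on $A_t$. The clopen subsets of $A_t$ are exactly the sets $\{z\in A_t:g(z)>0\}$, where $g$ is a $t$-name. For a $t$-name $g$, the conditions $g\geq0$ and $g\geq1$ agree on $A_t$. By Lemma \ref{le:Margins}, $N_s\lhd N_t$ for $s<t$. We define $N'_t$ analogously, using $f'$.

\begin{lemma}\label{le:Guard}
There is a restricted $[0,1]$-valued formula $\gamma(f,f',c)$ that vanishes on exact triples, and equals $1$ on triples that are not frames.
\end{lemma}

\begin{proof}
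Put $\tau=5/2$. Conditions (F1)--(F3) are equivalent, respectively, to the following statements, universally quantified over $g$ and $g'$:
\begin{align*}
&N_2(g)\to\exists h\,[N_1(h)\wedge\neg\langle f\geq3,\ g\geq1,\ h\leq-1\rangle\\
&\hspace{11em}\wedge\neg\langle f\geq3,\ g\leq-1,\ h\geq1\rangle],\\
&N_2(g)\wedge\langle f\geq3,\ g\geq1\rangle\to\langle f\geq5,\ g\geq0\rangle,\\
&N_2(g)\wedge N'_2(g')\wedge\langle f,f',c\geq3;\ g,g'\geq1\rangle\to\langle f,f',c\geq4;\ g,g'\geq0\rangle.
\end{align*}
By (E1) and (E2), an exact triple satisfies, for all $g$ and $g'$,
\begin{align*}
&N_\tau(g)\to\exists h\,[N_{1/2}(h)\wedge\neg\langle f\geq\tau,\ g\geq0,\ h\leq0\rangle\\
&\hspace{11em}\wedge\neg\langle f\geq\tau,\ g\leq0,\ h\geq0\rangle],\\
&N_\tau(g)\wedge\langle f\geq\tau,\ g\geq0\rangle\to\langle f\geq6,\ g\geq1\rangle,\\
&N_\tau(g)\wedge N'_\tau(g')\wedge\langle f,f',c\geq\tau;\ g,g'\geq0\rangle\to\langle f,f',c\geq6;\ g,g'\geq1\rangle.
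\end{align*}
By Lemma \ref{le:Margins}, each statement in the second list is in the relation $\lhd$ to the corresponding one in the first list. The same is true for $f'$. Let $\gamma$ be the maximum of the witnesses.
\end{proof}

The next lemma is the reason why the graph of a frame comes with \emph{all} its sets of vertices.

\begin{lemma}\label{le:Full}
Let $X$ be locally connected, and let $(f,f',c)$ be a frame on $X^*$. Then $I$ is countable and, for every $S\subseteq I$, there is $x\in C(X^*,[-6,6])$ equal to $6$ on the atoms in $S$ and to $-6$ on the other atoms. The same holds for $I'$.
\end{lemma}

\begin{proof}
Extend $f$ to $\beta X$. Cover $\{y\in X:f(y)\geq5/3\}$ by a locally finite family of continua on which $f>4/3$, and let $B$ be their union. Then $A_2\subseteq B^*\subseteq A_1$. The components $B_j$ of $B$ form a countable discrete family, and they correspond to the components of the overlap graph of the continua. This graph is locally finite.

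First, each $B_j^*$ has only countably many clopen subsets. Indeed, given a clopen $C\subseteq B_j^*$, choose a real $g\in C(\beta X)$ equal to $1$ on $C$ and to $-1$ on $B_j^*\setminus C$. The zeros of $g$ in $B_j$ form a compact set, so only finitely many of the continua in $B_j$ contain a zero. Let $V$ be the set of those continua in $B_j$ on which $g>0$. Then $C=(\bigcup V)^*$, and only finitely many edges of the overlap graph leave $V$. In a connected graph, a set of vertices is determined, up to complement, by the edges that leave it. So there are countably many possibilities for $V$.

Now fix $a\in I$. As $a$ is an atom of $\cB$, no clopen subset of $B^*$ splits $a$. By (F2), the set $\{z\in a:f(z)>4\}$ is non-empty, and it is open in $X^*$. Hence, $a\supseteq E^*$ for some infinite closed discrete $E\subseteq B$. If $E$ met infinitely many components of $B$, dividing them into two infinite families would give a clopen subset of $B^*$ that splits $a$. Thus, some $B_j^*$ meets $a$, and so contains it. By (F1), $a$ is the trace on $A_3$ of a clopen subset of $B^*$, and hence of a clopen subset of $B_j^*$. This shows that $I$ is countable.

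Enumerate $I$ as $a_0,a_1,\dots$. These are disjoint clopen subsets of $A_3$. Recursively, choose cozero sets $U_i\supseteq a_i$ whose closures miss $A_3\setminus a_i$ and the closures of the $U_l$, $l<i$. The unions $\bigcup_{a_i\in S}U_i$ and $\bigcup_{a_i\notin S}U_i$ are disjoint cozero sets. Since $X^*$ is an $F$-space, they have disjoint closures, and Urysohn's lemma gives $x$.
\end{proof}

\begin{proposition}\label{pr:MSO}
For every monadic second-order sentence $\sigma$ about bipartite graphs, one can compute a restricted $[0,1]$-valued formula $\sigma^\sharp(f,f',c)$ with the following property. If $X$ is locally connected and $(f,f',c)$ is a frame on $X^*$, then $\sigma^\sharp=0$ if the graph of the frame satisfies $\sigma$, and $\sigma^\sharp=1$ otherwise.
\end{proposition}

\begin{proof}
All formulas below have $f,f',c$ as parameters, and do not depend on the frame. We represent each kind of object by \emph{weak names}, among which we distinguish \emph{strong names}, in such a way that every object has a strong name. We also provide a \emph{guard}: a $[0,1]$-valued formula that is $0$ on strong names and $1$ on functions that are not weak names.

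A formula \emph{decides} a relation between objects if, on weak names, it is $0$ when the relation holds and $1$ when it fails. Decided relations are closed under Boolean operations. They are also closed under quantification: if $\phi$ decides $R$, and $\nu$ is the guard for the variable $x$, then $\inf_x\max(\nu(x),\phi)$ decides $\exists xR$. So it suffices to name vertices and sets of vertices, and to decide the atomic relations. We describe the side $I$; the side $I'$ is treated in the same way.

\emph{Vertices.} A $2$-name $g$ is a weak name of $\{z\in A_3:g(z)>0\}\in\cB$. Strong names are $1$-names, and every element of $\cB$ has one by (F1). The guard $\nu_0$ is a witness of $N_1\lhd N_2$. By (F2), for weak names $g$, $h$, both sides of
\[\langle f\geq4,\ g\geq1,\ h\leq-1\rangle\ \lhd\ \langle f\geq3,\ g\geq0,\ h\leq0\rangle\]
say that the element named by $g$ is not contained in the one named by $h$. So inclusion is decided, and hence so is every first-order property in $\cB$. In particular, equality is decided, and some formula $\alpha(g)$ decides being an atom. We can therefore quantify over $I$. By (F3), adjacency is decided by a witness of
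\[\langle f,f',c\geq4;\ g,g'\geq1\rangle\ \lhd\ \langle f,f',c\geq3;\ g,g'\geq0\rangle.\]

\emph{Sets of vertices.} We call $x$ a weak name of $S\subseteq I$ if $x>1$ on $a\cap A_4$ for $a\in S$, and $x<-1$ on $a\cap A_4$ for $a\in I\setminus S$. By (F2), $x$ determines $S$. We call $x$ a strong name of $S$ if $x>2$ on every $a\in S$, and $x<-2$ on every $a\in I\setminus S$. By Lemma \ref{le:Full}, every $S$ has a strong name. Let $\rho(g,x)$ be a witness of $P\lhd Q$, where
\begin{align*}
P&:\ \neg\langle f\geq3,\ g\geq0,\ x\leq2\rangle\vee\neg\langle f\geq3,\ g\geq0,\ x\geq-2\rangle,\\
Q&:\ \neg\langle f\geq4,\ g\geq1,\ x\leq1\rangle\vee\neg\langle f\geq4,\ g\geq1,\ x\geq-1\rangle.
\end{align*}
The guard is
\[\nu_1(x)=\sup_g\min\bigl(1-\nu_0(g),\ 1-\alpha(g),\ \rho(g,x)\bigr).\]
Indeed, if $x$ is a strong name, then $P$ holds for every weak name $g$ of an atom, so $\nu_1(x)=0$. If $\nu_1(x)<1$, then $Q$ holds for every strong name $g$ of an atom, so $x$ is a weak name. Finally, by (F2), membership is decided by a witness of
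\[\langle f\geq5,\ g\geq1,\ x\geq1\rangle\ \lhd\ \langle f\geq4,\ g\geq0,\ x\geq0\rangle.\qedhere\]
\end{proof}

\subsection{Frames from rays}
In the half-plane $\HH\times\RR$, consider the rays
\[R_k=\{(s,k):s\geq k\},\qquad R'_l=\{(s,l+s\sin s):s\geq l\},\qquad k,l\in\NN.\]
Each of the families $(R_k)$, $(R'_l)$ is discrete, and every intersection $R_k\cap R'_l$ is unbounded.

\begin{proposition}\label{pr:Rays}
Suppose that $X$ is locally connected and contains a closed copy of $\HH\times\RR$. For every $E\subseteq\NN\times\NN$, there is an exact frame on $X^*$ whose graph is isomorphic to the bipartite graph $(\NN,\NN,E)$.
\end{proposition}

\begin{proof}
Fix a compatible metric $d$ on $X$ whose open balls of radius at most $1$ are connected. For example, start from any compatible metric, and take the infimum of the diameters of connected sets containing the two points, truncated at $1$. Choose discrete families of open sets $U_k\supseteq R_k$ and $U'_l\supseteq R'_l$.

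Cover $R_k$ by open balls $B(y,r)$, with $y\in R_k$ and $r\leq1/2$, such that the balls $B(y,2r)$ form a locally finite family of bounded subsets of $U_k$. Let $f_k$ be the maximum of $0$ and the corresponding functions
\[\min\bigl(6,\ 12-6\,d(\cdot,y)/r\bigr).\]
Then $f_k=6$ on $R_k$, and $f_k=0$ off $U_k$. For $0<s<6$, the set $V_k(s)=\{f_k>s\}$ contains $R_k$, and is a locally finite union of bounded connected balls centered on $R_k$. For $S\subseteq\NN$, put $f_S=\sum_{k\in S}f_k$, and let $f=f_\NN$. Define $f'_l$, $f'_S$, $f'$ in the same way from the rays $R'_l$.

We claim that, for $0<t\leq6$, the map
\[S\mapsto\{z\in X^*:f_S(z)\geq t\}\]
is an isomorphism from the power set of $\NN$ onto $\Clop(A_t)$. It is an embedding, because $f=f_S+f_{\NN\setminus S}$, $f_Sf_{\NN\setminus S}=0$, and $f_k=6$ on $R_k^*$. Fix $C\in\Clop(A_t)$, and a real $g\in C(\beta X)$ equal to $1$ on $C$ and to $-1$ on $A_t\setminus C$. By compactness, $g$ has no zeros on $A_s$, for some $0<s<t$. Hence, $K=\{y\in X:f(y)\geq s,\ g(y)=0\}$ is compact.

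All but finitely many of the connected sets $V_k(s)$ miss $K$, and $g$ has constant sign on each of these. For each remaining $k$, the sign of $g$ is constant on a tail of $R_k$. All but finitely many of the balls forming $V_k(s)$ miss $K$ and meet this tail, so $g$ has the same sign on them. Let $S$ be the set of those $k$ for which the sign is positive. Outside a compact subset of $X$, we have $g>0$ where $f_S>s$, and $g<0$ where $f_{\NN\setminus S}>s$. Therefore $C$ is the image of $S$, and the claim is proved. Together with its analog for $f'$, it gives (E1).

Choose a closed discrete sequence of distinct points $d_i\in R_{k_i}\cap R'_{l_i}$, where the pairs $(k_i,l_i)$ list the elements of $E$, each infinitely often. Choose a discrete family of bounded open sets $O_i$ with $d_i\in O_i\subseteq U_{k_i}\cap U'_{l_i}$. Let $c:X\to[0,6]$ be continuous, equal to $6$ at every $d_i$, and to $0$ off $\bigcup_iO_i$. (If $E=\emptyset$, put $c=0$.)

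Suppose that $f_S$, $f'_{S'}$, and $c$ are all positive at some point of $X^*$. Then they are all positive on an unbounded subset of $X$, which must meet infinitely many $O_i$. For these $i$, we have $(k_i,l_i)\in S\times S'$, so $f_S=f'_{S'}=c=6$ at any accumulation point of the corresponding $d_i$. This proves (E2). Applied to singletons $S=\{k\}$ and $S'=\{l\}$, it also shows that the corresponding atoms are adjacent only if $(k,l)\in E$. The converse is clear. By Lemma \ref{le:Guard}, the exact triple $(f,f',c)$ is a frame.
\end{proof}

\subsection{The interpretation}

\begin{theorem}\label{th:Arithmetic}
There is a computable map $\theta\mapsto\Phi_\theta$, from sentences of second-order arithmetic to restricted sentences, with the following property. If $X$ is locally connected and contains a closed copy of $\HH\times\RR$, then the value of $\Phi_\theta$ in $C(X^*)$ is $0$ if $\theta$ is true, and $1$ if $\theta$ is false.
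\end{theorem}

\begin{proof}
We code $(\NN,+,\cdot)$ by a bipartite graph. One side consists of the natural numbers, together with a vertex $v$ for each true equation $n_1+n_2=n_3$ or $n_1\cdot n_2=n_3$. The other side consists of the pairs $(v,i)$, where $i=1,2,3$, and $(v,i)$ is adjacent to $v$ and to $n_i$. Label the vertices on the first side as numbers, sums, or products, and those on the second side by $i$. The graphs of addition and multiplication are then first-order definable from the six sets of labels.

Let $\sigma_\theta$ say that there exist six sets of vertices for which these definitions give a structure satisfying $\theta$ and the Dedekind--Peano axioms, with induction for all subsets. Set quantifiers in $\theta$ range over all subsets of the set of numbers. This is a monadic second-order sentence. If $\theta$ is true, it holds in the above graph, both sides of which are countably infinite. If $\theta$ is false, it holds in no graph, since the Dedekind--Peano axioms are categorical. Put
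\[\Phi_\theta=\inf_{f,f',c}\max\bigl(\gamma(f,f',c),\ \sigma_\theta^\sharp(f,f',c)\bigr).\]
If $\theta$ is true, Proposition \ref{pr:Rays} gives an exact frame on which both terms vanish. If $\theta$ is false, then the first term is $1$ on triples that are not frames, by Lemma \ref{le:Guard}, and the second one is $1$ on frames, by Proposition \ref{pr:MSO}.
\end{proof}

\begin{corollary}\label{co:Forcing}
There is a sentence whose value in $C((\RR^n)^*)$, for every $n\geq2$, is $0$ in the constructible universe $L$, and $1$ in the extension of $L$ by a Cohen real. Thus, if ZFC is consistent, it decides the theory of $C((\RR^n)^*)$ if and only if $n=1$.
\end{corollary}

\begin{proof}
The statement that every real is constructible can be expressed in second-order arithmetic. Apply Theorem \ref{th:Arithmetic} in each of the two models. The case $n=1$ is Theorem \ref{th:Decidable}.
\end{proof}

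Finally, there is no explicit counterpart of the solenoid in higher dimensions. By a \emph{presentation} of a separable $C^*$-algebra we mean a sequence generating it, together with rational approximations to the norms of all rational $*$-polynomials in this sequence.

\begin{corollary}\label{co:NoModel}
Let $n\geq2$, and let $Y$ be a metrizable compactum such that $C(Y)\equiv C((\RR^n)^*)$. True second-order arithmetic is computable from the $\omega$-th Turing jump of any presentation of $C(Y)$. In particular, $C(Y)$ has no arithmetical presentation.
\end{corollary}

\begin{proof}
Quantifiers can be restricted to a countable dense set obtained effectively from the presentation. So the value of a restricted sentence is arithmetical in the presentation, uniformly in the sentence, and the first assertion follows from Theorem \ref{th:Arithmetic}. The $\omega$-th jump of an arithmetical set is definable in second-order arithmetic. By Tarski's theorem, it cannot compute the set of true sentences of second-order arithmetic.
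\end{proof}

\end{document}
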